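# Critical circulation of Josephson junction necklaces in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring superfluid interrupted by $n$ Josephson junctions holds larger circulations as $n$ grows. This effect has been explained by one-dimensional approximations, phase-only models and simulations. Here we prove it for the Gross–Pitaevskii equation in two and three dimensions, for barriers of any height and against all small perturbations. If the junctions are identical, mirror symmetric and separated by long enough wells, every winding number $|w|\le n/4$ is carried by a strict local minimum of the energy. For reflecting walls, wells of six healing lengths suffice. High barriers attain the bound. For unequal junctions we guarantee a circulation proportional to the stiffness of the weakest junction and inversely proportional to the superfluid fraction. We also show that, in a symmetric necklace with $|w|\le n/4$, Landau's criterion needs to hold only on average around the ring.

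---

Persistent currents in ring-shaped gases are basic elements of atomtronic circuits [1,2]. A barrier across the ring makes such a current more fragile. Pezzè *et al.* [3] found that further barriers counteract this: in a necklace of $n$ junctions, the largest stable circulation grows with $n$. They observed the effect with up to 16 junctions and reproduced it in three-dimensional simulations. Their explanation is one-dimensional. The junctions share the total phase, and each fails when its share approaches $\pi/2$. A similar trend was later found with localized impurities [4].

Two recent works have developed the theory. Nesti and Pezzè [5] studied the one-dimensional Gross–Pitaevskii equation (GPE) with square barriers and disorder, and obtained the approximate law $w_c\approx w_0+n/4$. Ciszak *et al.* [6] reduced the necklace to a ring of phase oscillators and found stability for $|w|<n/4$. The same threshold is known from tight-binding arrays [7,8] and Kuramoto rings [9]. The state $(w,n)=(1,4)$ is only marginal in their model, although it is stable in their experiment.

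These treatments omit transverse excitations, whereas the observed currents decay by emitting vortices [3]. Rigorous results on three-dimensional permanent currents [10,11] concern small healing length in a fixed domain, and are not uniform in the barriers. The local Landau criterion [12] does not help either, because a stable flow can be supersonic inside a tunnel barrier [13].

In this work we establish the stabilization in the full GPE, with no expansion in the tunneling amplitude and no assumed current–phase relation. We prove that $\pi/2$ per junction is a sufficient condition for stability. From this we derive the law $|w|\le n/4$, including the marginal case, and show that it is sharp. We then treat junctions with no symmetry at all.

## Results

**Model and notion of stability.** We set $\hbar=m=1$. The ring $\Omega$ is obtained by revolving a smooth, bounded, simply connected cross-section $\omega$, with coordinates $y=(r,z)$, about the $z$ axis. Its inner radius is $R>0$ and $\theta$ is the azimuthal angle. In two dimensions $\omega$ is an interval. The wall is either *reflecting* (Neumann) or *hard* (Dirichlet). The potential $V\ge0$ is static and bounded, and $g>0$.

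Stationary states are the critical points of

$$
\mathcal F[\psi]=\int_\Omega\Big[\tfrac12|\nabla\psi|^2+(V-\mu)|\psi|^2+\tfrac g2|\psi|^4\Big].\tag{1}
$$

They solve $\hat h\psi=0$, where $\hat h=-\frac12\nabla^2+V+g\rho-\mu$ and $\rho=|\psi|^2$. A state is *vortex-free* if it has no zeros except on a hard wall. We then write $\psi=fe^{i\phi}$, with velocity $\mathbf v=\nabla\phi$ and local sound speed $c=\sqrt{g\rho}$. The *spread* of the phase on a region is $\sup\phi-\inf\phi$ there.

We call $\psi$ *stable* if the second variation

$$
Q[\delta\psi]=\langle\delta\psi,\hat h\,\delta\psi\rangle+2g\int_\Omega(\mathrm{Re}\,\psi^*\delta\psi)^2\tag{2}
$$

is positive for all $\delta\psi$ other than real multiples of the phase mode $i\psi$. Since $Q$ is the kinetic energy plus a compact term, $\mathcal F$ then grows quadratically with the $H^1$ distance from the circle $\{e^{is}\psi\}$. Hence $\psi$ is a strict local minimum of the energy at fixed atom number, up to its phase. Any continuous evolution that does not increase $\mathcal F$, such as the GPE or its damped version, stays close to this circle forever if it starts close enough.

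A *well* is a sector $|\theta-\theta_j|<\theta_0$ in which $V\le V_0(y)$, for a given bounded transverse potential $V_0\ge 0$. Its length is $\ell=2\theta_0R$. A necklace has $n\ge2$ disjoint wells, and the potential between them is unrestricted. A *cell* is the closed region between the mid-planes of two consecutive wells. We call the wells *long* in either of two cases.

- (a) The wall is reflecting, $V_0<\mu$ is constant, and $\ell\ge6\xi$, where $\xi=[2(\mu-V_0)]^{-1/2}$ is the healing length.
- (b) The wall is hard, $\mu$ exceeds the lowest eigenvalue of $-\frac12\nabla_y^2+V_0$ on $\omega$, and $\ell\ge\ell_0$.

The length $\ell_0$ is fixed in the proof of Theorem 1. It depends only on the shape of $\omega$, on $V_0$ and on $\mu$, and not on $n$, $R$ or the barriers.

**Phase spread and second variation.** Let $\psi$ be vortex-free and write $\delta\psi=\psi u$, with $u=\eta+ib$. Testing $\hat h\psi=0$ with $\psi|u|^2$ gives

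$$
\langle\psi u,\hat h\,\psi u\rangle=\int\rho\Big[\tfrac12|\nabla u|^2+\mathbf v\cdot\mathrm{Im}(u^*\nabla u)\Big].\tag{3}
$$

Using $\nabla\cdot(\rho\mathbf v)=0$ and completing the square, we obtain the standard density–phase form

$$
2Q=\int\rho\Big[|\nabla b+2\eta\mathbf v|^2+|\nabla\eta|^2+4(c^2-v^2)\eta^2\Big].\tag{4}
$$

The only negative term contains $v$, which is large and unknown inside the barriers. We eliminate it with two classical tools, the ground-state substitution and the IMS localization formula [14].

Take real Lipschitz functions $\chi_i$ with $\sum_i\chi_i^2=1$, and put $I=\sum_i|\nabla\chi_i|^2$. Suppose that $|\phi-\phi_i|\le\Delta/2$ on the support of $\chi_i$, for some constants $\phi_i$. For $0<\gamma<\pi/\Delta$, the function $Y_i=\cos\gamma(\phi-\phi_i)$ is positive on that support. Let $s$ be a real function supported there. Testing the continuity equation with $s^2\tan\gamma(\phi-\phi_i)$ gives

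$$
\int\rho\big(|\nabla s|^2-\gamma^2v^2s^2\big)=\int\rho\,Y_i^2\,|\nabla(s/Y_i)|^2 .\tag{5}
$$

We set $s=\chi_i\eta$ and sum over $i$, using $\sum_i|\nabla(\chi_i\eta)|^2=|\nabla\eta|^2+I\eta^2$. Substitution in Eq. (4) yields the identity

$$
\begin{aligned}
2Q={}&\int\rho\Big[|\nabla b+2\eta\mathbf v|^2+\Big(1-\frac4{\gamma^2}\Big)|\nabla\eta|^2+4\Big(c^2-\frac I{\gamma^2}\Big)\eta^2\Big]\\
&+\frac4{\gamma^2}\sum_i\int\rho\,Y_i^2\,|\nabla(\chi_i\eta/Y_i)|^2 .
\end{aligned}\tag{6}
$$

Dropping the last line and letting $\gamma\to\pi/\Delta$, we find

$$
2Q\ge\int\rho\Big[|\nabla b+2\eta\mathbf v|^2+\Big(1-\frac{4\Delta^2}{\pi^2}\Big)|\nabla\eta|^2+4\Big(c^2-\frac{\Delta^2I}{\pi^2}\Big)\eta^2\Big].\tag{7}
$$

The negative term now involves only $\Delta$ and $I$. We are free to concentrate $I$ in the wells, where the sound speed is large. The coefficient of $|\nabla\eta|^2$ changes sign at $\Delta=\pi/2$, which leads to our first result.

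**Theorem 1 (the $\pi/2$ rule).** *In a necklace with long wells, a vortex-free stationary state is stable if its phase spread is at most $\pi/2$ on every cell and on every well.*

The barriers may be unequal, rough or perforated. Proofs not given in the main text are in the Supplementary Information.

**Identical junctions.** Suppose now that $V$ is invariant under $\theta\to\theta+2\pi/n$ and $\theta\to-\theta$, with wells centered at $\theta_j=2\pi j/n$. For an integer $|w|<n/2$ we minimize $\mathcal F$ among functions with

$$
\psi(\theta+2\pi/n)=e^{2\pi iw/n}\psi(\theta),\qquad\psi(-\theta)=\psi^*(\theta).\tag{8}
$$

Whenever the minimum is negative, and in particular for long wells, there is a vortex-free minimizer $\psi_w$ of winding number $w$. Its phase spread is $2\pi|w|/n$ between any mirror plane and the next but one. We construct it in the Supplementary Information. The following theorem concerns its stability when the constraint (8) is lifted.

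**Theorem 2 (critical circulation).** *Let the symmetric necklace have long wells.*

*(i) For any barriers, $\psi_w$ is stable for all*

$$
|w|\le n/4 .\tag{9}
$$

*(ii) Let $V=V_0+tU$, where $U$ vanishes on the wells and is positive almost everywhere on the gaps between them, which have nonzero width. For all sufficiently large $t$, every $\psi_w$ with $n/4<|w|<n/2$ is energetically unstable, even at fixed atom number.*

Part (i) follows from Theorem 1, because the spread on each cell and each well is at most $2\pi|w|/n$. For high barriers the critical circulation of this family is therefore exactly $\lfloor n/4\rfloor$. The case $w=n/4$, which phase-only models leave marginal, is strictly stable.

The constant in condition (a) is within a factor of two of the best possible. In a narrow ring, a well shorter than $\pi\xi$ between impenetrable barriers holds no condensate. With thin barriers and $\ell=6\xi$, Eq. (9) reaches $w\simeq\pi R/12\xi$. This is 37% of the sonic circulation $R/\sqrt2\xi$ of the clean ring, however opaque the barriers are.

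**An averaged Landau criterion.** Equation (7) also applies to potentials without distinct wells. Define

$$
w_L=\frac1{2\pi}\inf_\Gamma\oint_\Gamma c\,dl ,\tag{10}
$$

where $c$ is the sound speed of $\psi_w$ and $\Gamma$ runs over loops that go once around the ring.

**Theorem 3.** *For reflecting walls and any symmetric potential, $\psi_w$ is stable if $|w|\le n/4$ and $|w|<w_L$.*

*Proof.* Let $S$ be the distance between the planes $\theta=0$ and $\theta=\pi/n$ in the metric $c\,dl$. Repeated reflection of a nearly shortest path gives a closed loop, so $w_L\le nS/\pi$.

Between the two planes put $\Theta=\frac\pi2\min(1,D_c/S)$, where $D_c$ is the distance from $\theta=0$ in this metric. Extend $\Theta$ by reflections. For the $\chi_i$, take $\cos\Theta$ on each sector of opening $2\pi/n$ centered at $2\pi j/n$, and $\sin\Theta$ on each such sector centered at $(2j+1)\pi/n$.

Then $\Delta=2\pi|w|/n\le\pi/2$ and $I\le(\pi c/2S)^2$, so $\Delta^2I/\pi^2\le(w/w_L)^2c^2$. By Eq. (7), $Q\ge0$, with equality only if $\eta=0$ and $b$ is constant. ∎

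The condition $|w|<w_L$ compares $\oint\mathbf v\cdot d\mathbf l$ with $\oint c\,dl$, and it permits any local Mach number. Neither constant can be increased. For $n/4$ this follows from Theorem 2(ii). For $w_L$ it follows from the clean one-dimensional ring, where Eq. (4) gives the exact condition $w^2<w_L^2+\frac14$.

**Unequal junctions and the superfluid fraction.** We now drop all symmetry. Let $\rho_g=f_g^2$ be the ground-state density at chemical potential $\mu$, and define the phase stiffnesses

$$
K=\inf_\zeta\int_\Omega\rho_g|\nabla\zeta|^2,\qquad K_j=\inf_\zeta\int_{\text{cell }j}\rho_g|\nabla\zeta|^2 .\tag{11}
$$

In $K$, the function $\zeta$ increases by one per turn. In $K_j$, it equals 0 and 1 on the two faces of the cell. Write $K_{\min}=\min_jK_j$.

**Theorem 4 (weakest link).** *Let $V=V_0+U$, where $U\ge0$ vanishes on the wells and is otherwise arbitrary, and let $V_0$ and $\mu$ be as in (a) or (b). For every $\epsilon\in(0,1)$ there is a length $\ell_\epsilon$, depending only on $\epsilon$, $\omega$, $V_0$ and $\mu$, with the following property. If $\ell\ge\ell_\epsilon$, every integer $w$ with*

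$$
|w|\le(1-\epsilon)\,\frac{K_{\min}}{2\pi K}\tag{12}
$$

*is the winding number of a stable vortex-free state.*

Restricting $\zeta$ to be constant on the mid-planes shows that $1/K\ge\sum_j1/K_j$. The range (12) therefore contains

$$
|w|\le(1-\epsilon)\,\frac{n_{\rm eff}}{2\pi},\qquad n_{\rm eff}=\sum_{j=1}^n\frac{K_{\min}}{K_j}.\tag{13}
$$

Linear growth with $n$ thus survives any disorder that keeps the $K_j$ comparable.

The superfluid fraction, defined by the response to a phase twist [15], is $f_s=4\pi^2K/\int\rho_gr^{-2}$. The bound (12) is therefore proportional to $K_{\min}/f_s$. This accounts for the contrast reported in Ref. [3] between a falling superfluid fraction and a rising critical circulation. At a given winding number, a softer ring drives less current through its weakest link.

## Discussion

We have shown that the stabilization observed in Ref. [3] is a property of the two- and three-dimensional GPE, uniformly in the strength and number of the barriers. Under our conditions, transverse modes and other small perturbations cannot lower the energy. The mechanism is expressed by Eq. (6): quantum pressure compensates for supersonic flow over a phase interval of $\pi/2$, and the compressional energy of the wells allows such intervals to be joined.

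Equation (6) holds for any local equation of state, with $c^2=\rho\,\partial\mu/\partial\rho$. Theorem 3 therefore extends, with the same proof, to interaction energies proportional to $\rho^p$ with $1<p<3$. This includes the order-parameter model of a unitary Fermi gas, $p=5/3$, which does not describe pair breaking.

Our results have limits. They concern static barriers in zero-temperature mean-field theory, and give neither the size of the basin of stability nor a lifetime. The lengths $\ell_0$ and $\ell_\epsilon$ are not evaluated, so we do not claim a quantitative fit to the experiments. For fairly transparent barriers the critical circulation can exceed $n/4$ by the offset $w_0$ of Ref. [5]. We do not estimate this offset, but Theorem 2(ii) shows that the range (9) cannot be enlarged for the states $\psi_w$ independently of the barriers. We have not classified states outside that family, such as those containing pinned vortices.

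## Supplementary Information

**Preliminaries.** We use standard elliptic estimates [16]. Stationary states obey $g\rho\le\mu$ by the maximum principle and are $C^1$ up to the wall. Let $d$ be the distance to a hard wall, with $d\equiv1$ for a reflecting wall. We write $A\asymp B$ if $C^{-1}\le A/B\le C$. Unless stated otherwise, constants depend only on $\omega$, $V_0$, $\mu$ and $g$, and $g$ can be removed by rescaling $\psi$. Because $R\ge\ell/\pi$, local estimates inside long wells are uniform in $R$.

*Positive solutions.* The real and imaginary parts of $e^{-is}\psi$ are annihilated by $\hat h$, for every constant $s$. If one of them is nonnegative and nontrivial in a sector, it is locally bounded below by a positive multiple of $d$, by the strong maximum principle and Hopf's lemma. If one is positive on a closed sector, apart from a hard wall, then $\hat h$ is positive on functions vanishing at the ends of that sector. It also obeys the maximum principle there [14,16].

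*Test functions.* Equations (3)–(7) are derived for smooth $\delta\psi$ vanishing near a hard wall. The resulting lower bounds on $Q$ extend to all perturbations by density and Fatou's lemma. Equations (3) and (4) also hold for bounded $u$ with $\int\rho|\nabla u|^2<\infty$, since $\rho=O(d^2)$ makes the cost of a cutoff at the wall tend to zero.

*Flux identity.* Suppose the phase increases by $\Phi>0$ per turn, and let $J$ be the total current. On the unrolled ring, for bounded compactly supported $G$,

$$
\int\rho v^2\,G(\phi)=J\int_{\mathbb R}G(s)\,ds .\tag{S1}
$$

This follows by testing the continuity equation with a primitive of $G$, evaluated at $\phi$.

*Clean ring.* Let $F_\nu(y)$ be the unique positive stationary state for the potential $V_0$ and chemical potential $\nu$ [17]. For reflecting walls, $gF_\nu^2=\nu-V_0$. For hard walls, uniqueness and elliptic estimates make $F_\nu$ continuous in $C^1(\bar\omega)$ as a function of $(\nu,1/R)$ near $(\mu,0)$. By Hopf's lemma, $F_\nu\asymp d$ there, and $F_\nu/F_\mu\to1$ uniformly as $\nu\to\mu$.

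*Weighted Poincaré inequality.* The ground state of the Laplacian on $\omega$ is comparable to $d$. Its spectral gap gives

$$
\min_a\int_\omega d^2(\zeta-a)^2\le C\int_\omega d^2|\nabla_y\zeta|^2,
\qquad
\int_\omega d^2\zeta^2\le C\int_\omega\big(d^2|\nabla_y\zeta|^2+d^4\zeta^2\big),\tag{S2}
$$

where the second inequality follows from the first.

**Density in a well.** Let a vortex-free state have spread at most $\Delta<\pi$ on a well centered at $\theta=0$. Put $\nu=\mu-\pi^2/2\ell^2$, and suppose $F_\nu$ exists. Then

$$
f\ge\cos(\Delta/2)\,F_\nu(y)\,\cos(\pi\theta/2\theta_0).\tag{S3}
$$

To prove this, choose $\phi_0$ with $|\phi-\phi_0|\le\Delta/2$. The function $\alpha=\mathrm{Re}(e^{-i\phi_0}\psi)/\cos(\Delta/2)$ satisfies

$$
\hat h\alpha=0,\qquad f\le\alpha\le f/\cos(\Delta/2).
$$

Let $\alpha_-=F_\nu\cos(\pi\theta/2\theta_0)$. Since $V\le V_0$ and $r\ge R$, we have $\hat h\alpha_-\le g(\rho-F_\nu^2)\alpha_-$. The right side is negative wherever $\alpha_->\alpha$, because there $\rho\le\alpha^2<F_\nu^2$.

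The function $\zeta=(\alpha_--\alpha)_+$ vanishes at the ends of the well. If it were nonzero, then $\langle\zeta,\hat h\zeta\rangle=\int\zeta\,\hat h\alpha_-<0$, contradicting the positivity of $\hat h$. Hence $\alpha\ge\alpha_-$, which gives Eq. (S3).

We also have $\hat hf=-\frac12v^2f\le0$. If $V\ge V_0$, the same comparison, applied on the whole ring, gives

$$
f\le f_g\le F_\mu .\tag{S4}
$$

**Proof of Theorem 1.** Let $\Theta(\theta)$ vanish on the mid-planes and equal $\pi/2$ outside the wells. For the $\chi_i$, take $\cos\Theta$ on each well and $\sin\Theta$ on each cell. Then $I=|\nabla\Theta|^2$, and we may use $\Delta=\pi/2$. Below, $\theta$ is measured from the center of a well.

*Reflecting walls.* Choose $\Theta=\frac\pi2\sin(\pi|\theta|/2\theta_0)$ in each well. By this choice and Eq. (S3),

$$
I\le\frac{\pi^4}{4\ell^2}\cos^2\frac{\pi\theta}{2\theta_0},\qquad
4c^2\ge\Big(\frac1{\xi^2}-\frac{\pi^2}{\ell^2}\Big)\cos^2\frac{\pi\theta}{2\theta_0}.
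$$

For $\ell\ge6\xi$, the ratio $I/4c^2$ is at most $\pi^4/[4(36-\pi^2)]<0.94$. Outside the wells $I=0$. Equation (7) then gives $Q\ge0$, with equality only if $\eta=0$ and $b$ is constant.

*Hard walls.* Here $c$ vanishes at the wall, so we keep the last line of Eq. (6). Let $\Theta$ rise linearly on the zones $T=\{\theta_0/4\le|\theta|\le\theta_0/2\}$ and be constant elsewhere. Then $I\le16\pi^2/\ell^2$ on $T$ and $I=0$ outside $T$. For large $\ell$, Eq. (S3) and the boundary gradient estimate give $\rho\asymp d^2$ on $T$.

We use the boundary Harnack inequality [18] in the following form. Let $\beta>0$ solve $-\frac12\nabla^2\beta+W\beta=0$, with $|W|\le M$, within unit distance of a cross-section, and let $\beta$ vanish on the wall. Then $\sup(\beta/d)\le H\inf(\beta/d)$ on that cross-section. The constant $H$ depends only on $M$ and the local geometry of the wall.

Take $3/2\le\gamma<2$ and put

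$$
\beta_\pm=f\sin\Big[\frac\pi{2\gamma}\pm(\phi-\phi_i)\Big].
$$

These functions are positive and satisfy $\hat h\beta_\pm=0$ on the well or cell labeled by $i$. Moreover $Y_i\asymp\beta_+\beta_-/\rho$, with absolute constants. For large $\ell$, the Harnack inequality applies on every cross-section of $T$ in that well or cell. It shows that $\sup Y_i\le C\inf Y_i$ on the cross-section.

Applying Eq. (S2) to $\zeta=s/Y_i$, we obtain on each such cross-section

$$
\int\rho\Big[Y_i^2|\nabla_y(s/Y_i)|^2+2c^2s^2\Big]\ge\lambda\int\rho s^2 .
$$

The constant $\lambda>0$ is independent of $\gamma$, $\ell$ and the barriers. We set $s=\chi_i\eta$, sum over $i$, insert the result in Eq. (6), and let $\gamma\to2$:

$$
2Q\ge\int\rho\Big[|\nabla b+2\eta\mathbf v|^2+2c^2\eta^2\Big]+\Big(\lambda-\frac{16\pi^2}{\ell^2}\Big)\int_T\rho\eta^2 .
$$

Choosing $\ell_0$ large enough for the preceding estimates, and at least $4\pi/\sqrt\lambda$, completes the proof. ∎

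**Construction of $\psi_w$.** Complex conjugation reverses $w$, so we take $w\ge0$. Put $\kappa=\pi w/n<\pi/2$ and $D=\{0<\theta<\pi/n\}$. Functions obeying Eq. (8) correspond to functions on $D$ that lie in $\mathbb R$ at $\theta=0$ and in $e^{i\kappa}\mathbb R$ at $\theta=\pi/n$.

A minimizer exists by the direct method. For long wells the minimum is negative, as is seen by testing with a small multiple of $\alpha_-$. Following the reflection arguments used for linear problems with dihedral symmetry [19], consider the folding map

$$
ae^{is}\longmapsto a\exp\big[i\min\{\kappa,\operatorname{dist}(s,\pi\mathbb Z)\}\big],\qquad a\ge0 .
$$

This map is 1-Lipschitz and preserves the modulus and both boundary conditions. It therefore does not increase $\mathcal F$, and we can choose a minimizer with $0\le\arg\psi\le\kappa$ on $D$. Its Euler–Lagrange boundary conditions make its extension by Eq. (8) a stationary state on $\Omega$. This is $\psi_w$.

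On a sector of opening $2\pi/n$ centered on any mirror plane, the values of $\psi_w$ lie in a wedge of opening $2\kappa<\pi$. The component along the axis of the wedge is a nonnegative, nontrivial solution of $\hat hu=0$, so it is positive. These open sectors cover the ring. Hence $\psi_w$ is vortex-free, has winding number $w$, and has spread $2\kappa$ on each sector.

**Proof of Theorem 2(ii).** Now $\pi/4<\kappa<\pi/2$. In this proof, constants may depend on all data except $t$.

*The current tends to zero.* Since $\mathcal F\le0$ and $g\rho\le\mu$, we have $\|\nabla\psi\|^2+2t\int U\rho\le C$. Thus $\psi\to0$ in $L^2$ of the gaps as $t\to\infty$. Averaging the current over the cross-sections of a gap gives

$$
0<J\le C\|\psi\|_{L^2(\rm gap)}\|\nabla\psi\|\to0 .
$$

*A bound on $a=\psi\phi$ in $D$.* Apply Eq. (3), taking for $u$ the even periodic extension of $\phi|_D$. Equation (S1) gives $\int_D\rho v^2=\kappa J$. With $L^2(D)$ norms, we obtain

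$$
\|\nabla a\|^2+2t\int_DU|a|^2\le\kappa J+2\mu\|a\|^2 .\tag{S5}
$$

For small $\varepsilon>0$, split $D$ into three parts.

- On $D_1=\{\theta<\theta_0-\varepsilon,\ d>\varepsilon\}$, Eq. (S3) bounds $\rho$ below uniformly in $t$. Since $\phi=0$ at $\theta=0$, integration along $\theta$ gives $\int_{D_1}|a|^2\le C_\varepsilon J$.
- On $D_2=\{U\ge\varepsilon\}$, Eq. (S5) gives $\int_{D_2}|a|^2\le C(J+\|a\|^2)/(t\varepsilon)$.
- The remainder $D_3$ has volume tending to zero with $\varepsilon$. The Hölder and Sobolev inequalities and Eq. (S5) give $\int_{D_3}|a|^2\le C|D_3|^{1/2}(J+\|a\|^2)$.

Choosing first $\varepsilon$ small and then $t$ large, we absorb $\|a\|^2$ and find $\|a\|_{H^1}^2\le CJ$. By the Sobolev inequality,

$$
\int_D\rho^2\phi^4\le CJ^2 .\tag{S6}
$$

*A negative direction.* Choose $\gamma$ with $\pi/2\kappa<\gamma<2$. Define $G(\phi)=\cos\gamma(\phi-\kappa)$ for $|\phi-\kappa|<\pi/2\gamma$, and $G=0$ otherwise. Take

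$$
\eta=G(\phi)-G(\phi-2\kappa),
$$

which is supported in two adjacent cells. Choose $b$ as a function of $\phi$ with $db/d\phi=-2\eta$.

The two cells contribute with opposite signs, so $b$ is single-valued and $\int\rho\eta=0$. The perturbation therefore conserves the atom number to first order. Equations (4) and (S1) give

$$
2Q=-\frac{\pi(4-\gamma^2)}\gamma\,J+16g\int_D\rho^2G(\phi)^2 .
$$

Since $G$ vanishes for $\phi\le\kappa-\pi/2\gamma$, and this bound is positive, the last term is $O(J^2)$ by Eq. (S6). Hence $Q<0$ for large $t$. Only finitely many $w$ are involved, so one threshold for $t$ serves for all of them. ∎

**Proof of Theorem 4.** We continue the ground state in a twist $\Phi$, imposing $\psi(\theta+2\pi)=e^{i\Phi}\psi(\theta)$ with a total phase advance $\Phi$ per turn. Theorem 1 and Eqs. (S1)–(S4) hold unchanged for such states.

Fix $\sigma<\pi/2$ by $\sin\sigma=1-\epsilon/4$. Call a stationary state *admissible* if it is vortex-free and has spread at most $\sigma$ on every cell. We first show that, for large $\ell$, an admissible state with

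$$
0<\Phi\le(1-\epsilon)K_{\min}/K\tag{S7}
$$

is stable and has all cell spreads strictly below $\sigma$. Constants may now depend on $\epsilon$.

*The current is small.* The phase minimizes $\int\rho|\nabla\phi|^2$ at given twist, and the minimum is $J\Phi$. Since $\rho\le\rho_g$,

$$
J\le\Phi K\le(1-\epsilon)K_{\min}\le C/\ell .\tag{S8}
$$

The last inequality follows from a trial function that is linear across half a well.

*The phase is nearly constant at the center of each well.* Fix a length $L$ for which wells are long, and for which $F_{\mu-\pi^2/2L^2}\ge(1-\epsilon/8)F_\mu$.

Each well has spread at most $2\sigma<\pi$. Equations (S3) and (S4) therefore give $f\asymp d$ on its central piece $P$ of length $2L$, provided $\ell\ge4L$. By Eqs. (S1) and (S8), $\int_P\rho v^2\le\pi J\le C/\ell$.

Let $\bar\phi$ be the $\rho$-weighted mean of $\phi$ on $P$. The first inequality in Eq. (S2), combined with the Poincaré inequality along the ring, gives $\int_P\rho(\phi-\bar\phi)^2\le C/\ell$. The function $\beta=f\sin(\phi-\bar\phi)$ solves $\hat h\beta=0$, so local elliptic estimates give $|\beta|\le Cd\,\ell^{-1/2}$ on the central piece of length $L$. Since $|\phi-\bar\phi|\le2\sigma<\pi$, the spread on that piece is at most $\tau=C\ell^{-1/2}$.

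Theorem 1, applied with these shorter wells, shows that the state is stable. Equations (S3) and (S4), applied to them, give for large $\ell$

$$
f\ge(1-\epsilon/4)f_g\quad\text{on every mid-plane}.\tag{S9}
$$

*The current controls the phase drop.* Label the faces of cell $j$ by 1 and 2, in the direction of increasing $\theta$. Given data $a_2$ on face 2, let $u_2$ solve $\hat hu_2=0$ with this data, with $u_2=0$ on face 1, and with the wall condition. Define

$$
B(a_1,a_2)=\int_{\text{face 1}}a_1\,\partial_{\rm in}u_2 ,
$$

where $\partial_{\rm in}$ is the inward normal derivative. By the maximum principle, $B(a_1,a_2)\ge0$ for nonnegative data.

Write $\psi=u_1+u_2$, with $u_2=\psi$ on face 2. The term $\int_{\text{face 1}}u_1^*\partial_{\rm in}u_1$ is real by Green's identity, so $J=\mathrm{Im}\,B(\psi^*,\psi)$. On each face, $\psi$ equals $f$ times a constant phase, up to an error at most $\tau f$. The positivity of $B$ then gives

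$$
J=B(f,f)\,\big[\sin\delta+O(\tau)\big],\tag{S10}
$$

where $\delta$ is the phase difference between reference points on the two faces. Admissibility gives $|\delta|\le\sigma$.

Let $B_g$ be the same form with $\rho$ replaced by $\rho_g$. Since $\rho\le\rho_g$, the maximum principle gives $B\ge B_g$ on nonnegative data. Also $B_g(f_g,f_g)=K_j$: the corresponding ratio $u_2/f_g$ is the minimizer in Eq. (11), and its flux equals its energy. With Eq. (S9), we obtain

$$
B(f,f)\ge(1-\epsilon/4)^2K_j\ge(1-\epsilon/2)K_j .
$$

Equations (S8) and (S10) now give $|\sin\delta|\le1-\epsilon/2+O(\tau)$.

The maximum principle, applied to $\mathrm{Im}(e^{-is}\psi)$, shows that the extremes of $\phi$ on a cell are attained on its faces. The spread is thus at most $|\delta|+2\tau$. This is less than $\sigma$ once $\ell$ exceeds a length $\ell_\epsilon$ independent of $n$, $R$ and $U$.

*Continuation.* Consider the set of twists, in the range (S7) together with $\Phi=0$, that admit an admissible state. It contains $\Phi=0$, where the ground state has zero spread and is stable by Eq. (4).

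The set is open in that range. Stability means that the linearized equation has only the phase mode in its kernel, so the implicit function theorem continues the state in $C^1$, after the twist is absorbed in a factor $e^{i\Phi\theta/2\pi}$. Since $|\psi|/d$ is bounded below, the continued state is vortex-free and its spreads remain below $\sigma$.

The set is also closed. A sequence of admissible states has a $C^1$-convergent subsequence, whose limit is nonzero in every well by Eq. (S3). On any two adjacent cells the limit takes values in a wedge of opening at most $2\sigma<\pi$. It is therefore vortex-free by the strong maximum principle, and hence admissible.

A stable admissible state thus exists for every twist in the range (S7). Taking $\Phi=2\pi|w|$, and conjugating if $w<0$, proves Eq. (12). ∎
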